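\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{lemma}[them]{Lemma}
\newtheorem{props}[them]{Proposition}
\theoremstyle{definition}
\newtheorem{defs}[them]{Definition}
\newtheorem{remark}[them]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\bb}{\mathbf b}
\newcommand{\pp}{\mathbf p}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Global minimisers and unconditional stability for solitary gravity-capillary interfacial waves with infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

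\begin{document}
\maketitle

\begin{abstract}
We consider two superposed perfect fluids of infinite total depth, with tension on their interface and on the free upper surface. We decide, for all values of the physical parameters, whether the energy has a minimiser at small prescribed momentum. Breit and Wahl\'en found minimisers in a small ball in $H^2$ under two hypotheses: the slow branch of the dispersion relation has a single non-degenerate minimum, and the associated nonlinear Schr\"odinger equation is focussing. We show that minimisers also exist whenever the first hypothesis fails, and that they do not exist if the first holds and the second fails. The minimisers are smooth solitary waves, and they minimise the energy globally, among rectifiable and possibly overhanging configurations. Consequently the set of minimisers is stable in the energy distance, with no a priori bound on the perturbed solution.
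\end{abstract}

\section{Introduction}

\subsection{The model}

We study the plane irrotational motion of two immiscible perfect fluids under gravity, in the dimensionless variables of Breit \& Wahl\'en \cite{BW}. The lower fluid has density $1$ and fills $\Omega_1=\{y<\eta_1(x,t)\}$. The upper fluid has density $\rho\in(0,1)$ and fills $\Omega_2=\{\eta_1(x,t)<y<1+\eta_2(x,t)\}$. The velocity potential $\phi$ has a harmonic restriction $\phi_i$ to each $\Omega_i$, and $\nabla\phi_1\to0$ as $y\to-\infty$. The boundary conditions are
\begin{equation}\label{euler}
\begin{aligned}
\eta_{1t}=\phi_{1y}-\eta_{1x}\phi_{1x}&=\phi_{2y}-\eta_{1x}\phi_{2x},&&y=\eta_1,\\
\eta_{2t}&=\phi_{2y}-\eta_{2x}\phi_{2x},&&y=1+\eta_2,\\
\phi_{1t}+\tfrac12|\nabla\phi_1|^2-\rho\big(\phi_{2t}+\tfrac12|\nabla\phi_2|^2\big)+(1-\rho)\eta_1&=\beta_1\varkappa_1,&&y=\eta_1,\\
\phi_{2t}+\tfrac12|\nabla\phi_2|^2+\eta_2&=\beta_2\varkappa_2,&&y=1+\eta_2.
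\end{aligned}
\end{equation}
Here $\varkappa_i=(\eta_{ix}(1+\eta_{ix}^2)^{-1/2})_x$, and $\beta_1,\beta_2>0$ measure the interfacial and surface tension. Write
\[
(h_1,h_2)=(0,1),\qquad(\alpha_1,\alpha_2)=(1-\rho,\rho),\qquad(\sigma_1,\sigma_2)=(\beta_1,\rho\beta_2),
\]
and let $\varrho$ be the density, extended by zero above the surface. The flow conserves the energy and the horizontal momentum,
\begin{align*}
\EE&=\frac12\int\varrho|\nabla\phi|^2\,dx\,dy+\sum_i\int_\R\Big\{\frac{\alpha_i}2\eta_i^2+\sigma_i\Big(\sqrt{1+\eta_{ix}^2}-1\Big)\Big\}\,dx,\\
\II&=\int_\R\big\{\eta_{1x}(\phi_1-\rho\phi_2)|_{y=\eta_1}+\rho\,\eta_{2x}\phi_2|_{y=1+\eta_2}\big\}\,dx .
\end{align*}
A solitary wave of speed $\nu>0$ is a finite-energy solution which depends on $x$ and $t$ only through $x+\nu t$.

\subsection{Heuristics}

Linear waves of wavenumber $k$ and speed $\nu$ exist when $\det(P(k)-\nu^2F(k))=0$, where
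\[
P=\diag(\alpha_i+\sigma_ik^2),\qquad F=\diag(|k|,0)+\rho\overline F,\qquad
\overline F=\frac{k}{\sinh k}\begin{pmatrix}\cosh k&-1\\-1&\cosh k\end{pmatrix}.
\]
The smaller root $\nu^2=\lambda_-(k)$ is analytic for $k>0$. It tends to $\infty$ as $k\to\infty$, and to $1-\rho$ from below as $k\to0$ (see \cite[Section 1.2]{BW}). Put
\[
\lambda_0=\nu_0^2=\min\lambda_-\in(0,1-\rho),\qquad Z=\{k>0:\lambda_-(k)=\lambda_0\},\qquad g=P-\lambda_0F .
\]
The set $Z$ is finite. The matrix $g(k)$ is positive semidefinite, and it is singular exactly when $|k|\in Z$.

Small solitary waves are expected to be wave packets with carrier wavenumbers in $Z$. If $k\in Z$ and $2k\notin Z$, the self-interaction of such a packet is measured by the cubic coefficient $\gamma(k)$ of a Schr\"odinger equation, and it is attractive when $\gamma(k)<0$. If $k,2k\in Z$, the two packets interact quadratically, with a coefficient $\Lambda$. These numbers are defined in \eqref{coefficients} and evaluated in Appendix \ref{dispersion}, where we prove the following result.

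\begin{props}\label{cases}
Exactly one of the following cases occurs.
\begin{itemize}
\item[\rm(I)] $Z=\{k_0\}$ and $\lambda_-''(k_0)>0$.
\item[\rm(II)] $Z=\{k_0\}$ and $\lambda_--\lambda_0$ has a zero of order exactly four at $k_0$.
\item[\rm(III)] $Z=\{k_1,k_2\}$ with $k_1<k_2\ne2k_1$, and $\lambda_-''>0$ on $Z$.
\item[\rm(IV)] $Z=\{k_1,2k_1\}$, and $\lambda_-''>0$ on $Z$.
\end{itemize}
In cases {\rm(II)} and {\rm(III)} there is $k\in Z$ with $\gamma(k)<0$. The same holds in case {\rm(I)} if $\rho\le\frac17$. In case {\rm(IV)} one has $\Lambda\neq0$.
\end{props}

\begin{defs}
The parameters $(\rho,\beta_1,\beta_2)$ are \emph{defocussing} if case (I) occurs and $\gamma(k_0)\ge0$. Otherwise they are \emph{focussing}.
\end{defs}

Both types occur (Remark \ref{example}). In the notation of \cite{BW}, $\gamma(k_0)=\frac38(\frac12A_3+A_4)$. The two assumptions made there therefore amount to case (I) with $\gamma(k_0)<0$.

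\subsection{Main results}

Under those assumptions, Breit \& Wahl\'en show for small $\mu>0$ that $\EE$ has a minimiser subject to $\II=2\mu$ among profiles $\eta=(\eta_1,\eta_2)$ in a small ball in $H^2$. They deduce that the set of minimisers is stable for solutions which are assumed to stay in this ball. They give numerical examples of a degenerate minimum and of two minima, and leave these cases open. We remove the ball and treat all parameters.
\begin{itemize}
\item For all focussing parameters and all small $\mu>0$, the energy has a global minimiser subject to $\II=2\mu$, and every minimiser is a smooth solitary wave (Theorem \ref{existence}). This includes all of cases (II)--(IV), and all parameters with $\rho\le\frac17$.
\item The set of minimisers is stable with no a priori bound. The perturbed boundaries may steepen, overturn or lose smoothness (Theorem \ref{stability}).
\item For defocussing parameters there is no minimiser for small $\mu$, and no small solitary wave of speed $\nu\le\nu_0$ (Theorem \ref{nonexistence}).
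\end{itemize}
As in \cite{BW}, stability concerns the set of minimisers and the time interval on which a solution exists. We do not prove uniqueness of the minimiser or global well-posedness.

The proof has three steps.
\begin{itemize}
\item[1.] We replace the steep arcs of each boundary by chords. At a suitably chosen threshold, the saving in length exceeds the cost in kinetic energy. This reduces the global problem to graphs of small slope.
\item[2.] For such graphs we expand the energy around the critical wavenumbers. The expansion shows that the minimal energy per unit momentum is strictly decreasing, which yields compactness.
\item[3.] We determine the signs of the leading nonlinear terms from an exact parametrisation of the dispersion relation.
\end{itemize}

The variational method goes back to Buffoni \cite{B04,B09}, and was developed by Groves \& Wahl\'en \cite{GW11,GW15}. The reduced functional, the slaving of non-critical modes and the use of sub-homogeneity come from these papers and from \cite{BW}. Their stability theorems are conditional on an a priori bound. So is Mielke's \cite{M}, and so is the recent result of Slease, Walsh \& Zhong \cite{SWZ} on wave-borne vortices. Buffoni \& Burton \cite{BB} minimise the energy of periodic waves whose surface also resists bending. We know of no earlier stability theorem for \eqref{euler} without an a priori bound.

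We also use several known devices. Lipschitz truncation by a maximal function is as in Acerbi \& Fusco \cite{AF}, and the threshold is found by De Giorgi's iteration. The compactness and stability arguments follow Lions \cite{L} and Cazenave \& Lions \cite{CL}. Working at the first minimum point of the energy per unit momentum is an idea found in Bellazzini \& Siciliano \cite{BS}; compare also \cite{B09}. Our count of the minima of $\lambda_-$ is Pontryagin's bound for neutral subspaces. Pontryagin spaces were used for capillary dispersion relations by Wahl\'en \cite{W}.

\section{The functional-analytic setting}

We write $\|\cdot\|_p$ for the norm in $L^p$ and $D=-\ii\partial_x$. Positive constants $c,C$ may depend on $\rho,\beta_1,\beta_2$, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Definition of the functionals}

A \emph{configuration} $\Gamma$ is a pair of disjoint simple curves $\Gamma_1,\Gamma_2$ in $\R^2=\mathbb C$, with arclength parametrisations $z_i=X_i+\ii(h_i+Y_i)$ on $\R$ such that
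\[
\NN(\Gamma)^2:=\sum_i\big(\|Y_i\|_2^2+\|z_i'-1\|_2^2\big)<\infty .
\]
Note that $|z_i'-1|^2=2(1-X_i')$. The curves run from $x=-\infty$ to $x=\infty$, and determine layers $\Omega_1,\Omega_2$ and a density $\varrho_\Gamma$. The potential energy is
\[
\KK(\Gamma)=\sum_i\int_\R\Big\{\frac{\alpha_i}2Y_i^2X_i'+\sigma_i(1-X_i')\Big\}\,ds .
\]
By Green's theorem, $\frac12\int Y_i^2X_i'$ is the integral of $|y-h_i|$ over the region between $\Gamma_i$ and the line $y=h_i$, so it is non-negative. Hence $\|z_i'-1\|_2^2\le C\KK$. Since $\|Y_i\|_2^2\le\int Y_i^2X_i'+\|Y_i\|_2\|Y_i'\|_2\int(1-X_i')$, it follows that
\begin{equation}\label{coercive}
\NN(\Gamma)^2\le C\KK(\Gamma)\qquad\text{if }\KK(\Gamma)\le1 .
\end{equation}

A function $\psi\in C(\R^2)$ is \emph{admissible} for $\Gamma$ if $\nabla\psi\in L^2$ and $\psi=y-h_i$ on $\Gamma_i$. We consider configurations which have an admissible function. This is automatic when $\KK(\Gamma)$ is small (Lemma \ref{truncation}). A \emph{state} is a pair $S=(\Gamma,\phi)$ with $\phi\in H^1_{\rm loc}(\Omega_1\cup\Omega_2)$ and $\nabla\phi\in L^2$. We set
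\[
\EE(S)=\KK(\Gamma)+\frac12\int\varrho_\Gamma|\nabla\phi|^2,\qquad
\II(S)=\int\varrho_\Gamma\nabla\phi\cdot\nabla^\perp\psi,\qquad\nabla^\perp=(-\partial_y,\partial_x),
\]
where $\psi$ is admissible. The choice of $\psi$ does not matter. Indeed, the difference of two choices vanishes on $\partial\Omega_i$, so on $\Omega_i$ it is a limit in the Dirichlet norm of functions in $C_c^\infty(\Omega_i)$. (Truncate at a large height, apply a logarithmic cut-off, truncate near zero and mollify.) For such functions the integral vanishes. For smooth graphs, integration by parts recovers the formula for $\II$ in Section 1.1.

Define
\[
\LL(\Gamma)=\inf_{\psi\text{ admissible}}\frac12\int\varrho_\Gamma|\nabla\psi|^2,\qquad
\JJ_\mu=\KK+\frac{\mu^2}{\LL},\qquad I_\mu=\inf_\Gamma\JJ_\mu(\Gamma),\qquad\MM=\KK-\lambda_0\LL .
\]
The number $I_\mu$ is a concave function of $\mu^2$, hence continuous for $\mu>0$. We have the identity
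\begin{equation}\label{JM}
\JJ_\mu=2\nu_0\mu+\MM+(\mu-\nu_0\LL)^2/\LL ,
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\EE(S)\ge\JJ_\mu(\Gamma)\qquad\text{if }\II(S)=2\mu .
\end{equation}

Suppose that the boundaries of $S^*$ are $C^1$ graphs $y=h_i+\eta_i^*(x)$, with unit tangents $\tau_i^*(x)$. The \emph{energy distance} from $S$ to $S^*$ is defined by
\[
d(S,S^*)^2=\sum_i\int_\R\big\{|Y_i-\eta_i^*(X_i)|^2+|z_i'-\tau_i^*(X_i)|^2\big\}\,ds
+\big\|\sqrt{\varrho_\Gamma}\,\nabla\phi-\sqrt{\varrho_{\Gamma^*}}\,\nabla\phi^*\big\|_2^2 .
\]
For graphs with bounded slopes, the first term is comparable to $\|\eta-\eta^*\|_{H^1}^2$.

\subsection{Analyticity}

Let $\XX=(H^1\cap W^{1,\infty})(\R;\R^2)$ and $\|\zeta\|_*=\|\zeta\|_{W^{1,6}}+\|\zeta\|_{W^{1,\infty}}\le C\|\zeta\|_\XX$. We identify a small $\eta\in\XX$ with the configuration formed by its graphs. Fix $\chi,\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=\int\varphi=1$, and put
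\[
f_\zeta(x,y)=\sum_i\chi(y-h_i)\int\varphi(t)\,\zeta_i\big(x-(y-h_i)t\big)\,dt,\qquad\bb_\zeta=\nabla f_\zeta .
\]
Young's inequality on each horizontal line gives
\begin{equation}\label{extension}
\begin{gathered}
\|\bb_\zeta\|_p\le C\|\zeta\|_{W^{1,p}}\quad(1\le p\le\infty),\qquad
\|\bb_\zeta\|_p\le C\|\zeta\|_{H^1}\quad(2\le p\le3),\\
\|\bb_\zeta\|_2^2\le C\|\zeta\|_2\|\zeta\|_{H^1}.
\end{gathered}
\end{equation}
For small $\eta$, the bi-Lipschitz map $(x,y)\mapsto(x,y+f_\eta)$ sends the flat configuration, with density $\varrho_0$, to $\eta$. With $\bb=\bb_\eta=(b_1,b_2)$ we obtain
\begin{equation}\label{flat}
\LL(\eta)=\min_{\Psi\in f_\eta+\mathcal H}\frac12\int\varrho_0(I+Q(\bb))\nabla\Psi\cdot\nabla\Psi,\qquad
Q(\bb)=\begin{pmatrix}b_2&-b_1\\-b_1&\frac{b_1^2-b_2}{1+b_2}\end{pmatrix}.
\end{equation}
Here $\mathcal H$ consists of the functions with gradient in $L^2$ which vanish for $y=0$ and for $y\ge1$.

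Let $\Pi$ be the orthogonal projection onto $\nabla\mathcal H$. It commutes with $\varrho_0$. It is bounded on $L^p$ for $1<p<\infty$, because odd reflection expresses it in each layer through Riesz transforms on $\R^2$ or on a cylinder. The gradient $\pp$ of the minimiser in \eqref{flat} satisfies
\begin{equation}\label{neumann}
\pp=\sum_{m\ge0}(-\Pi Q(\bb))^m(I-\Pi)\bb,\qquad\LL(\eta)=\frac12\int\varrho_0(I+Q(\bb))\pp\cdot\bb .
\end{equation}
Let $\psi_\eta$ be this minimiser in the original variables. Then
\begin{equation}\label{meyers}
\|\nabla\psi_\eta\|_2+\|\nabla\psi_\eta\|_6\le C\|\eta\|_\XX ,
\end{equation}
so $\psi_\eta$ is indeed continuous and admissible. On a small ball in $\XX$, the map $\eta\mapsto\sqrt{\varrho_\eta}\,\nabla\psi_\eta\in L^2$ is continuous for the $H^1$ topology. To see this, note that $H^1$ convergence makes $\bb$, and hence $\pp$, converge in $L^2$, while the flattening maps converge uniformly and are uniformly bi-Lipschitz.

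The function $\psi_\eta$ is harmonic in each layer. Equality holds in \eqref{CS} exactly when
\begin{equation}\label{optimal}
\nabla\phi=\nu\nabla^\perp\psi_\eta,\qquad\nu=\mu/\LL(\eta).
\end{equation}
This velocity field satisfies the kinematic conditions for a wave of speed $\nu$. For $C^{1,\alpha}$ graphs, Hadamard's formula gives
\[
\LL'(\eta)=\big((H_1-\rho H_2)|_{\Gamma_1},\ \rho H_2|_{\Gamma_2}\big),\qquad H_i=\big(\partial_y\psi_\eta-\tfrac12|\nabla\psi_\eta|^2\big)\big|_{\Omega_i}.
\]
The two remaining conditions in \eqref{euler} therefore read
\begin{equation}\label{EL}
\KK'(\eta)=\nu^2\LL'(\eta).
\end{equation}

\begin{lemma}\label{multilinear}
The functionals $\KK=\sum_{n\ge2}\KK_n$ and $\LL=\sum_{n\ge2}\LL_n$ are analytic near $0$ in $\XX$. The symmetric $n$-linear forms $\FF_n\in\{\KK_n,\LL_n\}$ satisfy
\[
|\FF_n(\zeta_1,\dots,\zeta_n)|\le
\begin{cases}
C^n\|\zeta_1\|_{H^1}\|\zeta_2\|_{H^1}\prod_{j\ge3}\|\zeta_j\|_*,&n\ge3,\qquad{\rm(a)}\\
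C^n\|\zeta_1\|_{H^1}\prod_{j\ge2}\|\zeta_j\|_*,&n\ge4,\qquad{\rm(b)}\\
C^n\prod_j\|\zeta_j\|_*,&n\ge6,\qquad{\rm(c)}\\
C\prod_j\|\zeta_j\|_{W^{1,p_j}},&n\le5.\qquad{\rm(d)}
\end{cases}
\]
In {\rm(d)} the $p_j\in(1,\infty)$ are any fixed exponents with $\sum1/p_j=1$.
\end{lemma}

\begin{proof}
For $\KK_n$ this is H\"older's inequality. By \eqref{neumann}, $\LL_n$ is a combination, with total weight at most $C^n$, of terms in which each $\bb_{\zeta_j}$ occurs once. Two of these, the outer ones, are paired. The others act by multiplication between copies of $\Pi$. Such a term is bounded by $C^n\prod\|\bb_{\zeta_j}\|_{p_j}$ if $\sum1/p_j=1$ and the outer exponents are at most $6$, since $\Pi$ then acts only on $L^p$ with $\frac65\le p\le6$. For $n\le5$ any finite exponents are allowed, which gives (d).

For (a) with $n=3$ use the exponents $(\frac{12}5,\frac{12}5,6)$. For (a) with $n\ge4$, for (b) and for (c), use $(3,3,6,6)$, $(2,6,6,6)$ and $(6,6,6,6,6,6)$ respectively, with all other exponents infinite. Give the exponents smaller than $6$ to the arguments measured in $H^1$, and distribute the sixes so that both outer exponents are finite. Now apply \eqref{extension}.
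\end{proof}

Our $\LL$ is the functional of \cite{BW}, written in terms of the stream function. We quote the first terms of the expansions from \cite[Section 2.3]{BW}. With $q_0=|D|\eta_1$, $(q_1,q_2)=\overline F(D)\eta$ and $\mathbf q=(-\eta_1q_1,\eta_2q_2)$, they are
\begin{equation}\label{taylor}
\begin{aligned}
\KK_2&=\tfrac12\textstyle\int\eta\cdot P(D)\eta,\qquad\KK_3=0,\qquad\KK_4=-\tfrac18\sum_i\sigma_i\int\eta_i'^4,\qquad\LL_2=\tfrac12\int\eta\cdot F(D)\eta,\\
\LL_3&=\tfrac12\textstyle\int\big\{\eta_1(\eta_1'^2-q_0^2)-\rho\eta_1(\eta_1'^2-q_1^2)+\rho\eta_2(\eta_2'^2-q_2^2)\big\},\\
\LL_4&=\tfrac12\textstyle\int\big\{\eta_1^2\eta_1''(q_0+\rho q_1)+\rho\eta_2^2\eta_2''q_2+\eta_1q_0\,|D|(\eta_1q_0)+\rho\,\mathbf q\cdot\overline F(D)\mathbf q\big\}.
\end{aligned}
\end{equation}
We put $\MM_n=\KK_n-\lambda_0\LL_n$ and write $\MM_3'$ for the $L^2$ gradient of $\MM_3$.

\subsection{Reduction to graphs}

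Let $M$ be the uncentred Hardy--Littlewood maximal operator. Given $\Gamma$ and a small $t>0$, define the open sets $O_i=\{M(z_i'-1)>t\}$. Let $\tilde z_i$ agree with $z_i$ off $O_i$ and be affine on the closure of each component of $O_i$. Put
\[
m_t=|O_1|+|O_2|\le Ct^{-2}\NN(\Gamma)^2,\qquad e_t=\sum_i\|z_i'-\tilde z_i'\|_2^2 .
\]
The endpoints of a component lie outside $O_i$, so $|\tilde z_i'-1|\le t$ almost everywhere. The $\tilde z_i$ therefore parametrise a pair of graphs $\eta^t$, which we call the \emph{truncation} of $\Gamma$ at level $t$. Since $|z_i'-1|\le t+|z_i'-\tilde z_i'|$, the maximal theorem gives
\begin{equation}\label{weaktype}
(t'-t)^2m_{t'}\le Ce_t,\qquad t'>t .
\end{equation}

\begin{lemma}\label{truncation}
If $t$ is small and $\NN(\Gamma)\le t^2$, then $\|\eta^t\|_\XX\le Ct$ and
\[
-Cm_t\le\KK(\eta^t)-\KK(\Gamma)\le-ce_t+Cm_t^2,\qquad\LL(\Gamma)\le\LL(\eta^t)+Cm_t^{4/3}.
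\]
Moreover, $\Gamma$ has an admissible function $\psi$ with
$\|\sqrt{\varrho_\Gamma}\,\nabla\psi-\sqrt{\varrho_{\eta^t}}\,\nabla\psi_{\eta^t}\|_2^2\le Cm_t^{4/3}$.
The constants do not depend on $t$.
\end{lemma}

\begin{proof}
Enumerate the components of $O_1$ and $O_2$, and let $\ell_j$ be their lengths, so that $\sum\ell_j=m_t\le Ct^2$. Poincar\'e's inequality on each component gives $\|\tilde Y_i-Y_i\|_2\le C\NN(\Gamma)$. The bound on $\eta^t$ follows.

On each component, $\tilde z_i'$ is the mean of $z_i'$. The truncation thus shortens $\Gamma_i$ by
\[
\int_{O_i}(1-|\tilde z_i'|)\ge\frac12\int_{O_i}(1-|\tilde z_i'|^2)=\frac12\|z_i'-\tilde z_i'\|_2^2 ,
\]
and by at most $|O_i|$. On the $j$th component, $X_i'$ and $\tilde X_i'$ have equal integrals, while $Y_i^2$ and $\tilde Y_i^2$ stay within $C\ell_j$ of one constant. The gravitational energy therefore changes by $O(\sum\ell_j^2)$. This proves the estimates for $\KK$.

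Let $\mathbb B_j$ be the closed disc of radius $\ell_j$ centred at the initial point of the $j$th arc. It contains both the arc and its chord. The linear homotopy from $z_i$ to $\tilde z_i$ moves points only inside these discs. By homotopy invariance of the winding number, $\varrho_\Gamma=\varrho_{\eta^t}$ almost everywhere outside $\bigcup\mathbb B_j$.

The doubled discs $2\mathbb B_j$ lie in two disjoint thin strips about the lines $y=h_i$. In the $i$th strip put $\Xi=\psi_{\eta^t}-(y-h_i)$. This function vanishes on the $i$th graph, and in particular at the centres of the discs. By \eqref{meyers} and the inequalities of H\"older and Morrey,
\[
\int_{2\mathbb B_j}|\nabla\Xi|^2+\sup_{2\mathbb B_j}|\Xi|^2\le C\ell_j^{4/3}.
\]
Choose cut-offs $0\le\chi_j\le1$ which equal $1$ on $\mathbb B_j$, are supported in $2\mathbb B_j$, and have $|\nabla\chi_j|\le C/\ell_j$. The functions $\Xi\max_{j\le n}\chi_j$ converge uniformly as $n\to\infty$, and their Dirichlet integrals are at most $C\sum\ell_j^{4/3}\le Cm_t^{4/3}$.

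Hence $\psi=\psi_{\eta^t}-\Xi\sup_j\chi_j$ is continuous with gradient in $L^2$. It equals $y-h_i$ on the replaced arcs, where $\sup\chi_j=1$. It also equals $y-h_i$ on the rest of $\Gamma_i$, where $\Xi=0$. So $\psi$ is admissible. It agrees with $\psi_{\eta^t}$ outside $\bigcup2\mathbb B_j$, and both functions have Dirichlet integral at most $Cm_t^{4/3}$ on this union. The remaining claims follow.
\end{proof}

\begin{props}\label{reduction}
Fix a small $\delta>0$. If $\mu$ is sufficiently small and $\JJ_\mu(\Gamma)\le3\nu_0\mu$, there is $t\in[\delta/2,\delta]$ with
\[
\JJ_\mu(\eta^t)+m_t^{4/3}\le\JJ_\mu(\Gamma).
\]
\end{props}

\begin{proof}
By \eqref{coercive}, $\NN(\Gamma)^2\le C\mu$. So Lemma \ref{truncation} applies for all $t\in[\delta/2,\delta]$, and $m_t\le C\mu/\delta^2$. We have $\LL(\Gamma)\ge\mu/(3\nu_0)$ and $m_t^{4/3}=o(\mu)$, so $\LL(\eta^t)\ge\mu/(6\nu_0)$. It follows that
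\[
\JJ_\mu(\eta^t)\le\JJ_\mu(\Gamma)-ce_t+Cm_t^{4/3}.
\]
Suppose that the claim fails for every $t$. Then $e_t\le Cm_t^{4/3}$ throughout $[\delta/2,\delta]$. With $t_n=\delta(1-2^{-n-1})$, inequality \eqref{weaktype} gives
\[
m_{t_{n+1}}\le C\delta^{-2}4^n\,m_{t_n}^{4/3}.
\]
If $m_{t_0}\le C\mu/\delta^2$ is small enough, induction yields $m_{t_n}\le64^{-n}m_{t_0}$. Hence $m_\delta=0$ and $\eta^\delta=\Gamma$. The claim then holds for $t=\delta$, a contradiction.
\end{proof}

\subsection{Expansion near the critical wavenumbers}

The off-diagonal entry of $g(k)$ never vanishes. Its smaller eigenvalue $\mathfrak g(k)$ is therefore simple, with an eigenvector $v(k)=(1,-a(k))$. Both are even and analytic for $k\ne0$, and $\mathfrak g\asymp\lambda_--\lambda_0$ near $Z$.

Let $Z_0$ be the union of the intervals $[k-d_0,k+d_0]$ with $|k|\in Z$. We take $d_0$ so small that at most five points of $Z_0$ can sum to zero only if the centres of their intervals do. Let $\mathsf P$ be the Fourier multiplier whose symbol is the orthogonal projection onto $v(k)$ for $k\in Z_0$, and zero elsewhere. It commutes with $g(D)$, and $\MM_2\ge c\|\cdot\|_{H^1}^2$ on its kernel. We decompose
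\[
\eta=u+w+r,\qquad u=\mathsf P\eta,\qquad w=-g(D)^{-1}(I-\mathsf P)\MM_3'(u),
\]
so that $\mathsf Pw=\mathsf Pr=0$. We also write
\[
u=v(D)\re\sum_{k\in Z}A_ke^{\ii kx},\qquad\operatorname{supp}\hat A_k\subset[-d_0,d_0],\qquad A=(A_k)_{k\in Z}.
\]
All the multipliers acting here may be taken compactly supported and piecewise smooth, so they are bounded on $L^p$ for $1<p<\infty$. Together with Bernstein's inequality this gives, for such $p$ and $p\le q\le\infty$,
\begin{equation}\label{bernstein}
\|u\|_{W^{1,q}}\le C\|u\|_p,\qquad\|u\|_p\le C\min(\|\eta\|_p,\|A\|_p),\qquad\|w\|_{W^{1,q}}\le C\|u\|_{2p}^2 .
\end{equation}
Furthermore $\|u\|_2\asymp\|A\|_2$, and
\begin{equation}\label{M2}
\MM_2(u)\asymp\|A'\|_2^2\quad\text{in cases (I), (III), (IV)},\qquad\MM_2(u)\asymp\|A''\|_2^2\quad\text{in case (II)}.
\end{equation}
Put $T=\MM_2(u)+\MM_2(r)$. This quantity vanishes only for $\eta=0$.

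\begin{lemma}\label{expansion}
There is $\varepsilon>0$ such that, if $\|\eta\|_\XX\le\varepsilon$ and $\eta_s=su+s^2w+sr$, then
\[
\MM(\eta_s)=s^2T+s^3V_3+s^4V_4+s^5V_5+R(s),\qquad|R(1)|+|R'(1)|\le\tfrac1{20}T+C\|u\|_6^6 .
\]
Here $V_3=\MM_3(u)$, $V_4=\MM_4(u)-\MM_2(w)$ and $|V_j|\le C\|u\|_j^j$. Moreover, $V_3=0$ in cases {\rm(I)--(III)}, and $V_5=0$ in case {\rm(I)}.
\end{lemma}

\begin{proof}
Let $s$ be complex with $|s|\le2$. By \eqref{bernstein}, $\|u\|_\XX+\|w\|_\XX+\|r\|_\XX\le C\varepsilon$. We expand $\MM(\eta_s)$ using Lemma \ref{multilinear}. The quadratic form $\MM_2$ has no cross terms between $u$ and $w+r$. By the definition of $w$,
\begin{equation}\label{slave}
\textstyle\int\MM_3'(u)\cdot\zeta=-2\MM_2(w,\zeta)\qquad\text{if }\mathsf P\zeta=0 .
\end{equation}

First consider the terms without $r$. Give $u$ weight $1$ and $w$ weight $2$. A monomial of weight $j$ arising from $\MM_3$, $\MM_4$ or $\MM_5$ is $O(\|u\|_j^j)$, by (d) with the exponent $j$ for $u$ and $j/2$ for $w$. By \eqref{slave}, the terms of weight $4$ add up to $V_4$. We define $V_5$ as the sum of those of weight $5$. Those of higher weight are $O(\|u\|_6^6)$, and by (c) so is $\sum_{n\ge6}\MM_n(su+s^2w)$.

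Among the terms linear in $r$, those of order $s^3$ cancel by \eqref{slave}. The others are $O(\|u\|_6^3\|r\|_{H^1})$, by (d) for $n=3$ and by (b) for $n\ge4$. By (a), the terms with at least two factors $r$ add up to $s^2\MM_2(r)+O(\varepsilon\|r\|_{H^1}^2)$. Thus
\[
|R(s)|\le C\big(\|u\|_6^6+\|u\|_6^3\|r\|_{H^1}+\varepsilon\|r\|_{H^1}^2\big),\qquad|s|\le2,
\]
and Cauchy's estimate gives the same bound for $R'(1)$. Young's inequality now yields the stated bound for small $\varepsilon$.

Finally, $V_3$ and $V_5$ are bounded translation-invariant multilinear forms in $u$. They vanish if no three, respectively five, points of $Z_0$ sum to zero.
\end{proof}

The formulas \eqref{taylor} make sense for trigonometric polynomials if integrals are replaced by mean values, which we indicate by $\langle\cdot\rangle$. With $U_k=v(k)\cos kx$, we define
\begin{equation}\label{coefficients}
\begin{aligned}
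\gamma(k)&=\langle\MM_4(U_k)\rangle-\tfrac12\big\langle\MM_3'(U_k)\cdot g(D)^{-1}\MM_3'(U_k)\big\rangle,&&k\in Z,\ 2k\notin Z,\\
\Lambda&=\big\langle\MM_3'(U_{k_1})\cdot U_{2k_1}\big\rangle&&\text{in case (IV)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{modulation}
If $A$ has only one non-zero component $A_k$, and $2k\notin Z$, then
\[
\big|V_4-\gamma(k)\|A\|_4^4\big|\le C\|A\|_2^2\|A'\|_2^2 .
\]
In case {\rm(IV)}, every $A$ satisfies $\big|V_3-\Lambda\re\int A_{k_1}^2\overline{A_{2k_1}}\big|\le C\|A\|_4^2\|A'\|_2$.
\end{lemma}

\begin{proof}
In the first situation $\mathsf P\MM_3'(u)=0$. By \eqref{taylor}, $V_4$ is a finite sum of integrals $\int u_1u_2\,m(D)(u_3u_4)$. Here $m$ is Lipschitz near $0$ and $\pm2k$, and $u_j=m_j(D)\re(A_ke^{\ii kx})$ with $m_j$ smooth near $\pm k$. Thus
\[
u_j=\re\big((m_j(k)A_k+K_j*A_k')e^{\ii kx}\big)
\]
with fixed kernels $K_j\in L^1$. Expand in powers of $e^{\pm\ii kx}$. Terms with non-zero total carrier frequency integrate to zero. In the other terms, discard $K_j*A_k'$, and then use Plancherel's theorem to replace $m$ by its value at the carrier frequency. The error is at most
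\[
C\|A\|_4^2\|A\|_\infty\|A'\|_2\le C\|A\|_2^2\|A'\|_2^2 .
\]
What remains is $\gamma(k)\int|A_k|^4$. For $V_3$ the argument is the same, with integrals $\int u_1u_2u_3$.
\end{proof}

\section{Existence and stability}

Let $D_\mu$ be the set of minimisers of $\EE$ among all states with $\II=2\mu$. Put
\[
p_*=3\ \text{ in cases (I) and (III)},\qquad p_*=\tfrac73\ \text{ in case (II)},\qquad p_*=\tfrac53\ \text{ in case (IV)}.
\]

\begin{them}\label{existence}
Suppose that the parameters are focussing. There is $\mu_0>0$ such that the following statements hold for $0<\mu<\mu_0$.
\begin{itemize}
\item[\rm(i)] The set $D_\mu$ is non-empty. The minimal energy is $I_\mu$, and $2\nu_0\mu-I_\mu\asymp\mu^{p_*}$. Each element of $D_\mu$ is a solitary wave of speed $\nu\in(0,\nu_0)$ whose boundaries are smooth graphs with $\|\eta\|_{H^2}^2\le C\mu$.
\item[\rm(ii)] Let $S^n$ be states with $\II(S^n)\to2\mu$ and $\limsup\EE(S^n)\le I_\mu$. After horizontal translations, a subsequence converges in the energy distance to an element of $D_\mu$.
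\end{itemize}
\end{them}

By (i), under the assumptions of \cite{BW} the minimisers constructed there are precisely the global minimisers.

\begin{them}\label{stability}
Suppose that the parameters are focussing and $0<\mu<\mu_0$. For every $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $S(t)$ is any family of states with $\II(S(t))=\II(S(0))$ and $\EE(S(t))\le\EE(S(0))$, then
\[
d(S(0),D_\mu)<\epsilon'\quad\Longrightarrow\quad d(S(t),D_\mu)<\epsilon\quad\text{for all }t .
\]
\end{them}

\begin{them}\label{nonexistence}
Suppose that the parameters are defocussing. There are $\mu_0,\varepsilon>0$ with the following properties. For $0<\mu<\mu_0$, the infimum of $\EE$ subject to $\II=2\mu$ equals $2\nu_0\mu$ and is not attained. Equation \eqref{EL} has no solution with $0<\nu\le\nu_0$ and $0<\|\eta\|_\XX\le\varepsilon$.
\end{them}

In the proofs we first fix $\varepsilon$ small. We then fix $\delta$ so that the truncations in Proposition \ref{reduction} lie in the ball $\mathcal B=\{\|\eta\|_\XX\le\varepsilon/10\}$, and finally take $\mu_0$ small. The test function in Appendix \ref{test} gives
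\begin{equation}\label{upper}
I_\mu\le2\nu_0\mu\ \text{ for all parameters},\qquad I_\mu\le2\nu_0\mu-c\mu^{p_*}\ \text{ for focussing parameters}.
\end{equation}
By Proposition \ref{reduction}, $I_\mu=\inf_{\mathcal B}\JJ_\mu$. By \eqref{CS} and \eqref{optimal}, $I_\mu$ is then also the infimum of $\EE$ subject to $\II=2\mu$.

\begin{lemma}\label{regularity}
Every minimiser of $\JJ_\mu$ is a pair of smooth graphs $\eta$ with $\|\eta\|_{H^2}^2\le C\mu$, and solves \eqref{EL} with $\nu=\mu/\LL(\eta)$. The set $D_\mu$ consists of these minimisers, with the velocity fields \eqref{optimal}.
\end{lemma}

\begin{proof}
For a minimiser, Proposition \ref{reduction} forces $m_t=0$. So it is an element $\eta$ of $\mathcal B$, with $\|\eta\|_{H^1}^2\le C\KK(\eta)\le C\mu$. It is a critical point of $\JJ_\mu$ in $\XX$, which gives \eqref{EL}. Also $\nu\le2\nu_0$, by \eqref{upper}.

Let $\zeta=\eta(\cdot+h)-\eta$. Subtract \eqref{EL} from its translate and test with $\zeta$. Lemma \ref{multilinear}(a) gives
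\[
c\|\zeta\|_{H^1}^2\le\KK_2(\zeta)\le\nu^2\LL_2(\zeta)+C\varepsilon\|\zeta\|_{H^1}^2\le C\|\zeta\|_2\|\zeta\|_{H^1}+C\varepsilon\|\zeta\|_{H^1}^2 .
\]
Hence $\|\zeta\|_{H^1}\le C\|\zeta\|_2\le C|h|\mu^{1/2}$, which is the $H^2$ bound. In particular $\eta\in C^{1,1/2}$. If $\eta\in C^{n,1/2}$, Schauder theory gives $\psi_\eta\in C^{n,1/2}$ up to the boundary of each layer, and \eqref{EL} gives $\eta\in C^{n+1,1/2}$. So $\eta$ is smooth. The last statement follows from \eqref{CS} and \eqref{optimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexistence}]
We are in case (I) with $\gamma(k_0)\ge0$. Let $\|\eta\|_\XX\le\varepsilon$. Then $V_3=V_5=0$. By Lemma \ref{modulation} and \eqref{M2},
\[
V_4\ge-C\varepsilon^2T,\qquad\|u\|_6^6\le C\|A\|_2^4\|A'\|_2^2\le C\varepsilon^4T .
\]
Lemma \ref{expansion} now gives $\MM(\eta)\ge T/2$. For $\eta\neq0$ this is positive, so $\JJ_\mu(\eta)>2\nu_0\mu$ by \eqref{JM}. In view of \eqref{upper} and Lemma \ref{regularity}, the first assertion follows.

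The same estimates give $\MM'(\eta)(\eta+w)=\partial_s\MM(\eta_s)|_{s=1}\ge T$. Moreover,
\[
\LL'(\eta)(\eta+w)=2\LL_2(\eta)+O(\varepsilon\|\eta\|_{H^1}^2)\ge-C\varepsilon T,
\]
because $\LL_2(\eta)\ge c\|u\|_2^2$ and $\|\eta\|_{H^1}^2\le C(\|u\|_2^2+T)$. Equation \eqref{EL} can be written as
\begin{equation}\label{EL2}
\MM'(\eta)+(\lambda_0-\nu^2)\LL'(\eta)=0 .
\end{equation}
If $\nu\le\nu_0$, testing with $\eta+w$ yields $T=0$, so $\eta=0$.
\end{proof}

From now on the parameters are focussing. Put $j=3$ in case (IV) and $j=4$ otherwise. Let $\eta\in\mathcal B$ satisfy $\JJ_\mu(\eta)\le2\nu_0\mu$, so that $\|A\|_2^2\le C\mu$. By \eqref{JM} and Lemma \ref{expansion},
\begin{equation}\label{lower}
0\ge\JJ_\mu(\eta)-2\nu_0\mu\ge\MM(\eta)\ge\tfrac12T-C\|u\|_j^j .
\end{equation}
We have $\|A\|_\infty^2\le2\|A\|_2\|A'\|_2$ and $\|A'\|_2^2\le\|A\|_2\|A''\|_2$. With \eqref{M2}, these bound $\|u\|_j^j$ by
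\[
C\mu^{3/2}T^{1/2}\ \text{ in (I) and (III)},\qquad C\mu^{7/4}T^{1/4}\ \text{ in (II)},\qquad C\mu^{5/4}T^{1/4}\ \text{ in (IV)}.
\]
Since $T\le C\|u\|_j^j$ by \eqref{lower}, we conclude that
\begin{equation}\label{apriori}
T+\|u\|_j^j\le C\mu^{p_*}.
\end{equation}
Together with \eqref{upper} and \eqref{lower}, this proves that $2\nu_0\mu-I_\mu\asymp\mu^{p_*}$.

\begin{lemma}\label{action}
Every minimiser $\eta$ of $\JJ_\mu$ satisfies $\KK(\eta)-\nu^2\LL(\eta)>0$ and $\nu<\nu_0$.
\end{lemma}

\begin{proof}
By \eqref{upper} and \eqref{lower}, $\MM(\eta)\le-c\mu^{p_*}$. Since $\|u\|_\infty\le C\mu^{1/2}$, estimate \eqref{apriori} shows that $\|u\|_n^n=o(\mu^{p_*})$ for $n>j$. Recall that $V_3=0$ when $j=4$. Lemma \ref{expansion} therefore gives
\[
\MM'(\eta)(\eta+w)-j\MM(\eta)\le\big(2-j+\tfrac j{20}\big)T+o(\mu^{p_*})\le o(\mu^{p_*}).
\]
Hence $\MM'(\eta)(\eta+w)\le(3+o(1))\MM(\eta)$. By Lemma \ref{regularity}, $\|\eta\|_\XX\le C\mu^{1/2}$. As $\LL(\eta)\ge c\mu$, it follows that $\LL'(\eta)(\eta+w)=(2+o(1))\LL(\eta)$. Testing \eqref{EL2} with $\eta+w$ now yields
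\[
(\lambda_0-\nu^2)\LL(\eta)\ge\big(\tfrac32+o(1)\big)|\MM(\eta)| .
\]
Both claims follow, because $\KK-\nu^2\LL=\MM+(\lambda_0-\nu^2)\LL$.
\end{proof}

\begin{props}\label{compactness}
Suppose that $I_{\mu'}/\mu'>I_\mu/\mu$ for all $\mu'\in(0,\mu)$. Then every minimising sequence $\eta^n\in\mathcal B$ for $\JJ_\mu$ has a subsequence which, after translations, converges in $H^1$ to a minimiser.
\end{props}

\begin{proof}
We pass to subsequences without comment. By \eqref{upper}, \eqref{lower} and \eqref{bernstein}, for large $n$,
\[
c\mu^{p_*}\le\|\mathsf P\eta^n\|_3^3\le C\|\eta^n\|_3^3\le C\mu\|\eta^n\|_\infty .
\]
After translations, $\eta^n$ therefore converges weakly in $H^1$ and locally uniformly to some $\eta\in\mathcal B$ with $\eta\ne0$.

Choose $R_n\to\infty$ so slowly that $\|\eta^n-\eta\|_{L^2(|x|<R_n+1)}\to0$. Let $\chi_n$ be the piecewise linear cut-off which is $1$ for $|x|\le R_n$ and $0$ for $|x|\ge R_n+1$. Put $\zeta^n=(1-\chi_n)\eta^n$. Then $\|\eta^n\|_{L^2(R_n<|x|<R_n+1)}\to0$, so $\KK(\zeta^n)$ exceeds the part of $\KK(\eta^n)$ from $|x|>R_n$ by at most $o(1)$. Weak lower semicontinuity on bounded intervals gives
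\begin{equation}\label{splitK}
\KK(\eta^n)\ge\KK(\eta)+\KK(\zeta^n)-o(1).
\end{equation}
We claim that
\begin{equation}\label{splitL}
\LL(\eta^n)\le\LL(\eta)+\LL(\zeta^n)+o(1).
\end{equation}
Let $\bb,\pp$ belong to $\eta$ and $\bb_n,\pp_n$ to $\zeta^n$, as in \eqref{neumann}. Put $\mathbf d_n=\bb_{\eta^n-\eta-\zeta^n}$. Since $\eta^n-\eta-\zeta^n\to0$ in $L^2$, \eqref{extension} shows that $\mathbf d_n\to0$ in $L^2$.

For $|x|<R_n-1$ we have $\bb_n=0$. In that region $\pp_n$ is the gradient of a function which is harmonic in each layer and vanishes on $y=0$ and $y\ge1$. Any local limit of these functions has the same properties on the whole plane and has finite energy, so it is zero. Hence $\pp_n\to0$ in $L^2_{\rm loc}$. As $\pp_n$ is bounded in $L^2\cap L^6$, we obtain
\[
\int\Big\{|\pp||\pp_n|+(|\bb_n|+|\mathbf d_n|)|\pp|^2+(|\bb|+|\mathbf d_n|)|\pp_n|^2\Big\}\to0 .
\]
Now $\bb_{\eta^n}=\bb+\bb_n+\mathbf d_n$, and $\pp+\pp_n+\mathbf d_n$ is the gradient of a competitor in \eqref{flat} for $\eta^n$. This proves \eqref{splitL}.

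Let $L_1=\LL(\eta)>0$ and $L_2=\lim\LL(\zeta^n)$. Suppose that $L_2>0$, and put $\mu_i=\mu L_i/(L_1+L_2)$. Then $\mu^2/(L_1+L_2)=\mu_1^2/L_1+\mu_2^2/L_2$. By \eqref{splitK} and \eqref{splitL},
\[
I_\mu\ge\JJ_{\mu_1}(\eta)+\limsup\JJ_{\mu_2}(\zeta^n)\ge I_{\mu_1}+I_{\mu_2}>I_\mu ,
\]
which is absurd. Hence $L_2=0$. It follows that $\eta$ is a minimiser and $\KK(\eta^n)\to\KK(\eta)$. The integrand of $\KK$ is uniformly convex on bounded sets, so $\eta^n\to\eta$ in $H^1$.
\end{proof}

\begin{props}\label{subhom}
The function $\mu\mapsto I_\mu/\mu$ is strictly decreasing on $(0,\mu_0)$.
\end{props}

\begin{proof}
This function is continuous and less than $2\nu_0$, and it tends to $2\nu_0$ as $\mu\to0$. Given $\bar\mu<\mu_0$, let $\mu$ be the smallest point at which it attains its minimum over $(0,\bar\mu]$. By Proposition \ref{compactness}, $\JJ_\mu$ has a minimiser $\eta$. By Lemma \ref{action},
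\[
\frac{d}{d\mu'}\frac{\JJ_{\mu'}(\eta)}{\mu'}\bigg|_{\mu'=\mu}=-\frac{\KK(\eta)-\nu^2\LL(\eta)}{\mu^2}<0 .
\]
So $I_{\mu'}/\mu'<I_\mu/\mu$ for $\mu'$ slightly larger than $\mu$. This forces $\mu=\bar\mu$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Part (i) follows from Propositions \ref{compactness} and \ref{subhom}, Lemmas \ref{regularity} and \ref{action}, and the estimate for $I_\mu$ obtained after \eqref{apriori}.

For (ii), write $S^n=(\Gamma^n,\phi^n)$. By \eqref{CS}, $\JJ_\mu(\Gamma^n)\to I_\mu$. Proposition \ref{reduction} supplies truncations $\eta^n\in\mathcal B$ which form a minimising sequence, and for which the measures $m^n$ of the replaced arcs tend to zero. After translating and passing to a subsequence, $\eta^n\to\eta$ in $H^1$, where $\eta$ is a minimiser. Lemma \ref{truncation} and the continuity of $\eta\mapsto\sqrt{\varrho_\eta}\,\nabla\psi_\eta$ then give admissible functions $\psi^n$ for $\Gamma^n$ such that
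\begin{equation}\label{limits}
\KK(\Gamma^n)\to\KK(\eta),\qquad\sqrt{\varrho_{\Gamma^n}}\,\nabla\psi^n\to\sqrt{\varrho_\eta}\,\nabla\psi_\eta\quad\text{in }L^2 .
\end{equation}
The curves $\Gamma^n$ coincide with the graphs $\eta^n$ off the replaced arcs. The geometric part of $d^2$ is therefore at most $C(\|\eta^n-\eta\|_{H^1}^2+m^n)\to0$. Finally, with $\nu=\mu/\LL(\eta)$,
\[
\limsup\frac12\int\varrho_{\Gamma^n}|\nabla\phi^n-\nu\nabla^\perp\psi^n|^2\le I_\mu-\KK(\eta)-2\nu\mu+\nu^2\LL(\eta)=0 .
\]
With \eqref{limits}, this gives the convergence of the velocity fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We show that $d(S^n,D_\mu)\to0$ implies $\EE(S^n)\to I_\mu$ and $\II(S^n)\to2\mu$. The theorem then follows by contradiction from Theorem \ref{existence}(ii), applied to the states at the later times.

Choose $S^{*n}\in D_\mu$, with profiles $\eta^{*n}$, such that $d_n=d(S^n,S^{*n})\to0$. It suffices to argue along subsequences. By Proposition \ref{compactness} we may assume, after translations, that $\eta^{*n}$ converges in $H^1$ to a minimiser $\eta$. The weighted velocity fields $\sqrt{\varrho}\,\nabla\phi$ of $S^{*n}$, and hence those of $S^n$, then converge in $L^2$ to $\nu\sqrt{\varrho_\eta}\,\nabla^\perp\psi_\eta$.

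Recall that $\|\eta^{*n}\|_\XX^2\le C\mu$. Apply the identity
\[
\int h(X_i)\,ds=\int h\,dx+\frac12\int h(X_i)|z_i'-1|^2\,ds
\]
to $h=|\eta_i^{*n}|^2+|\tau_i^{*n}-1|^2$. It gives $\NN(\Gamma^n)^2\le C(d_n^2+\mu+\mu\NN(\Gamma^n)^2)$, so $\NN(\Gamma^n)^2\le C\mu$ for large $n$.

Let $\eta^n$ be the truncation of $\Gamma^n$ at level $\delta$. Since $|z_i'-1|\le\delta/2+|z_i'-\tau_i^{*n}(X_i)|$, the maximal theorem gives $m^n\le C\delta^{-2}d_n^2\to0$. Hence $\|\eta^n-\eta^{*n}\|_{H^1}^2\le C(d_n^2+m^n)\to0$, and \eqref{limits} holds again. The convergence of $\EE(S^n)$ and $\II(S^n)$ follows.
\end{proof}

\appendix
\section{The dispersion relation}\label{dispersion}

We prove Proposition \ref{cases} in three lemmas.

\begin{lemma}\label{count}
Let $2m_k$ be the order of the zero of $\lambda_--\lambda_0$ at $k\in Z$. Then $\sum_{k\in Z}m_k\le2$.
\end{lemma}

\begin{proof}
For $k>0$ let $\chi_k(y)$ be the bounded solution of $\chi''=k^2\chi$ on $(-\infty,0)\cup(0,1)$ with $(\chi(0),\chi(1))=v(k)$. Consider the bilinear form
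\[
[\chi,\tilde\chi]=\sum_i\sigma_i\chi(h_i)\tilde\chi(h_i)-\lambda_0\int_{-\infty}^1\varrho_0\chi\tilde\chi\,dy .
\]
Green's formula gives $(F(k)-F(l))v(k)\cdot v(l)=(k^2-l^2)\int\varrho_0\chi_k\chi_l$. Hence
\[
[\chi_k,\chi_l]=\frac{\mathfrak g(k)-\mathfrak g(l)}{k^2-l^2}\,v(k)\cdot v(l).
\]
Differentiating in $k$ and $l$, we see that the form vanishes identically on the span of the functions $\partial_k^n\chi_k$ with $k\in Z$ and $0\le n<m_k$. For $y<0$ these functions equal $y^ne^{ky}$, so they are linearly independent. If $\chi$ lies in the span and $\chi(0)=\chi(1)=0$, then $[\chi,\chi]=0$ forces $\chi=0$. The span therefore has dimension at most two.
\end{proof}

This gives the four cases. For the rest of the appendix put $\xi=1/\rho$, $G=1/(\lambda_0k)$ and $B_i=\beta_ik/\lambda_0$, where $k>0$. The diagonal entries of $g(k)$ are positive, so we can define $\theta_1,\theta_2\in(0,k)$ by
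\begin{equation}\label{angles}
1+\rho\coth\theta_1=(1-\rho)G+B_1,\qquad\coth\theta_2=G+B_2 .
\end{equation}
The products $GB_i$ do not depend on $k$. Minimising the right-hand sides over $k$ shows that
\begin{equation}\label{products}
4(1-\rho)GB_1>(1+\rho)^2,\qquad4GB_2>1 .
\end{equation}
Write $s_i=\sinh\theta_i$, $c_i=\cosh\theta_i$ and $\Sigma=s_1c_1+s_2c_2$. Then
\[
g=\rho\lambda_0k\begin{pmatrix}\coth\theta_1-\coth k&1/\sinh k\\1/\sinh k&\coth\theta_2-\coth k\end{pmatrix},\qquad
\det g=(\rho\lambda_0k)^2\,\frac{\sinh(k-\theta_1-\theta_2)}{s_1s_2\sinh k}.
\]
Thus $\theta_1+\theta_2\le k$, with equality exactly on $Z$, where $s_1v=(s_1,-s_2)$. Let a dot denote $k\,d/dk$. From \eqref{angles} and \eqref{products},
\begin{equation}\label{derivatives}
\begin{gathered}
\dot\theta_1=\xi s_1^2\big((1-\rho)G-B_1\big),\qquad\dot\theta_2=s_2^2(G-B_2)=2Gs_2^2-s_2c_2,\\
|\dot\theta_2|<s_2,\qquad\ddot\theta_2=2\dot\theta_2^2\coth\theta_2-s_2c_2<s_2c_2 .
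\end{gathered}
\end{equation}
On $Z$ we also have $\dot\theta_1+\dot\theta_2=k$, that is
\begin{equation}\label{critical}
2G\big((1-\rho)s_1^2+\rho s_2^2\big)=s_1^2+\rho(k+\Sigma).
\end{equation}
We put $E=\theta_2-\dot\theta_2$. We shall use the hyperbolic Wilker inequality $(\sinh\theta/\theta)^2+\tanh\theta/\theta>2$ (Zhu \cite{Z}), in the form
\begin{equation}\label{wilker}
\theta+\sinh\theta\cosh\theta>2\theta^2\coth\theta,\qquad\theta>0 .
\end{equation}

Next we evaluate the coefficients. Let $k\in Z$ and $U=(s_1,-s_2)\cos kx$. Since $\theta_1+\theta_2=k$,
\[
\overline F(k)(s_1,-s_2)=k(c_1,-c_2),\qquad\overline F(2k)(-s_1c_1,s_2c_2)=k(-\cosh2\theta_1,\cosh2\theta_2).
\]
Inserting these identities into \eqref{taylor} gives
\begin{align}
\LL_3'(U)&=\frac{k^2}4\,\mathbf n\cos2kx+\frac{\rho k}4(k+2\Sigma)(1,-1),\qquad
\mathbf n=\big(3\rho-2(1-\rho)s_1^2,\ -\rho(3+2s_2^2)\big),\label{forcing}\\
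\frac{64\langle\MM_4(U)\rangle}{\lambda_0k^3}&=(4-3B_1)s_1^4-3\rho B_2s_2^4+4\rho\sum_is_ic_i(s_i^2-1)-\frac{8\rho}k\Sigma^2 .\label{quartic}
\end{align}
Also $g(0)^{-1}(1,-1)\cdot(1,-1)=\xi/(1-\rho-\lambda_0)$. If $2k\notin Z$, it follows that
\begin{equation}\label{gamma}
\frac{64s_1^4\gamma(k)}{\lambda_0k^3}=\frac{64\langle\MM_4(U)\rangle}{\lambda_0k^3}
-\frac{2\rho\lambda_0(k+2\Sigma)^2}{k(1-\rho-\lambda_0)}+\min_{\mathbf y\in\R^2}\big(\tilde g\mathbf y\cdot\mathbf y-2\mathbf n\cdot\mathbf y\big).
\end{equation}
Here $\tilde g=g(2k)/(\lambda_0k)$ has the entries $\tilde g_{12}=2\rho/\sinh2k$ and
\[
\tilde g_{11}=3B_1-1+\rho\coth\theta_1-2\rho\coth2k,\qquad\tilde g_{22}=\rho(3B_2+\coth\theta_2-2\coth2k).
\]

\begin{lemma}\label{focus}
Suppose that case {\rm(IV)} does not occur and that $\gamma\ge0$ on $Z$. Then $\rho>\frac17$ and case {\rm(I)} occurs.
\end{lemma}

\begin{proof}
\emph{Step 1: an upper bound for $\gamma$.} Let $k\in Z$ and take $\mathbf y=-(s_1^2,s_2^2)$ in \eqref{gamma}. The terms containing $B_1$ and $B_2$ cancel, and
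\begin{align*}
\frac{64s_1^4\gamma}{\rho\lambda_0k^3}\le{}&(4-\xi)s_1^4+6s_1^2-4s_2^4-6s_2^2+\sum_i\big(5s_i^3c_i-4s_ic_i-2s_i^4\coth2k\big)\\
&+\frac{4s_1^2s_2^2}{\sinh2k}-\frac8k\Sigma^2-\frac{2\lambda_0(k+2\Sigma)^2}{k(1-\rho-\lambda_0)} .
\end{align*}
We have $s_i^2\le s_ic_i\le s_i^2+\frac12$. The terms involving $2k$ add up to at most $-2\tanh k\sum s_i^4$. This is at most $\sum(s_i^2-2s_i^4)$, because $s_i^2(1-\tanh\theta_i)\le\frac12$ and $\theta_i<k$.

By \eqref{critical}, $2(1-\rho)Gs_1^2\le k+2\Sigma$. By convexity, $\Sigma\ge\sinh k$, so $k+2\Sigma\ge3k+k^3/3\ge2k^2$. The last fraction above is therefore at least
\[
\frac{2(k+2\Sigma)^2}{k^2(1-\rho)G}\ge\frac{4s_1^2(k+2\Sigma)}{k^2}\ge8s_1^2 .
\]
Collecting terms, we find that
\[
0\le\frac{64s_1^4\gamma}{\rho\lambda_0k^3}\le(7-\xi)s_1^4-s_2^4-\frac8k\Sigma^2 .
\]
Hence $1<\xi<7$, $s_2^4<6s_1^4$ and $8\Sigma^2/k<6s_1^4$.

\emph{Step 2: bounds on $Z$.} Since $\Sigma\ge(s_1c_1-\theta_1)+k$, we have $\Sigma^2/k\ge4(s_1c_1-\theta_1)$. The quotient $(s_1c_1-\theta_1)/s_1^4$ decreases with $\theta_1$, because the quotient $1/\sinh2\theta_1$ of the derivatives does. At $s_1=2$ it equals $(2\sqrt5-\log(2+\sqrt5))/16>3/16$. Step 1 therefore forces $s_1>2$.

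By \eqref{critical},
\[
2G>\frac{(1+\rho)s_1^2+\rho s_2^2}{(1-\rho)s_1^2+\rho s_2^2}>1 .
\]
Wherever $2G>1$, define $\Theta$ by $2G=\coth(\Theta/2)$. It increases with $k$. By \eqref{products}, $\coth\theta_2>G+1/(4G)=\coth\Theta$, so $\theta_2<\Theta$. On $Z$, the last display gives $e^\Theta<\xi+s_2^2/s_1^2$.

Suppose that $s_2\ge s_1$. Then $k\le2\theta_2<2\log(7+\sqrt6)<5$ and $\Sigma\ge2s_1^2$. So $8\Sigma^2/k>6s_1^4$, contrary to Step 1. Hence $s_2<s_1$, and $\Theta<L:=\log(1+\xi)$ on $Z$.

\emph{Step 3: convexity.} Let $J=[\min Z,\max Z]$. On $J$ we have $\theta_2<\Theta<L$. We also have $s_1>2$ there, because $\coth\theta_1$ is convex in $\log k$. Put $\vartheta=k-\theta_2\ge\theta_1$ and $f=\coth\theta_1-\coth\vartheta\ge0$. The function $f$ has the same zeros as $\det g$, with the same orders. We show that $\ddot f>0$ on $J$. This excludes two zeros as well as a degenerate zero.

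By \eqref{angles}, the second derivative of $\coth\theta_1$ is $\xi+\coth\theta_1\ge\xi+\coth\vartheta$. Furthermore $\dot\vartheta=\vartheta+E$, and $\ddot\vartheta\ge\vartheta+\theta_2-s_2c_2$ by \eqref{derivatives}. Therefore
\begin{align*}
\ddot f\sinh^2\vartheta&\ge\xi\sinh^2\vartheta+\sinh\vartheta\cosh\vartheta+\vartheta-(s_2c_2-\theta_2)-2(\vartheta+E)^2\coth\vartheta\\
&\ge\xi\sinh^2\vartheta-(s_2c_2-\theta_2)-(4\vartheta E+2E^2)\coth\vartheta,
\end{align*}
where we used \eqref{wilker}.

Consider $E=\theta_2+s_2c_2-2Gs_2^2$ as a function of $\theta_2$ for fixed $G$. Its maximum is $\Theta/2$, attained at $\theta_2=\Theta/2$. Also $E>\theta_2-s_2>\log8-\sinh\log8>-2>-2\vartheta$. Thus $4\vartheta E+2E^2\le2\vartheta L+L^2/2$. Since $s_2c_2-\theta_2\le\frac14(1+\xi)^2-L$, we obtain
\[
\ddot f\ge\xi-\frac{(2\vartheta L+L^2/2)\coth\vartheta+\frac14(1+\xi)^2-L}{\sinh^2\vartheta}.
\]
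The fraction decreases with $\vartheta$. At $\sinh\vartheta=2$ we have $2\vartheta\coth\vartheta<3.23$ and $\coth\vartheta<1.12$. Using $L\le\sqrt\xi$, we arrive at
\[
4\ddot f/\xi\ge4-2.23\,\xi^{-1/2}-0.56-\tfrac14(\xi+2+\xi^{-1}).
\]
The right-hand side is concave in $\xi$ and exceeds $0.2$ at $\xi=1$ and at $\xi=7$. So $\ddot f>0$.
\end{proof}

\begin{lemma}
In case {\rm(IV)} one has $\Lambda\ne0$.
\end{lemma}

\begin{proof}
Let $Z=\{k,2k\}$. Write $(a,b)$ for the value of $(\theta_1,\theta_2)$ at $k$, and $(a^*,b^*)$ for its value at $2k$. The quantities $G$, $B_1$ and $\mathbf n$ are evaluated at $k$. By \eqref{forcing}, $\Lambda$ is a non-zero multiple of $\mathbf n\cdot(\sinh a^*,-\sinh b^*)$. It is therefore enough to prove that
\begin{equation}\label{goal}
3\rho(\sinh a^*+\sinh b^*)>2(1-\rho)\sinh^2a\,\sinh a^* .
\end{equation}
This is clear if $2(1-\rho)\sinh^2a\le3\rho$. We may thus assume the opposite, which is equivalent to
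\begin{equation}\label{assume}
(\rho\coth a)^2<\rho(2+\rho)/3 .
\end{equation}

Suppose that $\dot\theta_1(2k)\ge0$, that is $(1-\rho)G\ge4B_1$. By \eqref{angles} and \eqref{products},
\[
1+\rho\coth a\ge\tfrac52\sqrt{(1-\rho)GB_1}>\tfrac54(1+\rho).
\]
This contradicts \eqref{assume}, since $3(1+5\rho)^2-16\rho(2+\rho)=3-2\rho+59\rho^2>0$. Hence $\dot\theta_1(2k)<0$. It follows that $\dot\theta_2(2k)>2k>b^*$, that is $E(2k)<0$.

At any zero of $E$, \eqref{derivatives} and \eqref{wilker} give $\dot E=\theta_2+s_2c_2-2\theta_2^2\coth\theta_2>0$. So $E(k)<0$ as well. This means that $\dot\theta_2(k)>b$ and $\dot\theta_1(k)<a$.

Combining \eqref{angles} at $k$ and at $2k$, we get
\[
3a>3\dot\theta_1(k)=(\xi+5\coth a-4\coth a^*)\sinh^2a .
\]
Now $5\sinh a\cosh a-3a\ge4\sinh^2a$, because $5\cosh2a-4\sinh2a\ge3$. Hence $4\coth a^*>\xi+4$, or equivalently
\[
e^{a^*}\sinh a^*<4\rho .
\]
Next, $\dot\theta_2(k)>0$ gives $\coth b<2G$, and $(1-\rho)G<2$ by \eqref{angles} and \eqref{assume}. Thus $b>(1-\rho)/4$ and $3e^{2b}>4(1-\rho)$. Finally, $a^*+b^*=2k=2a+2b$, so
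\[
\sinh a^*+\sinh b^*=2\sinh k\cosh(k-a^*)>\tfrac12(e^{2k}-1)e^{-a^*}>2e^{2b-a^*}\sinh^2a .
\]
The left-hand side of \eqref{goal} therefore exceeds $8\rho(1-\rho)e^{-a^*}\sinh^2a$, and this exceeds the right-hand side.
\end{proof}

\begin{remark}\label{example}
Fix $\rho$ and $\beta_2$, and let $\beta_1\to0$. Then $\lambda_0\to0$, and on $Z$ we have $k\to\infty$ and $\theta_2\to0$. By \eqref{critical} and \eqref{angles}, both $(1-\rho)G$ and $B_1$ tend to $(1+\rho)/2$. In particular case (IV) does not occur. By \eqref{quartic} and \eqref{gamma},
\[
\frac{64\gamma(k)}{\lambda_0k^3}\to\frac{5(1+\rho)^2-16(1-\rho)^2}{2(1+\rho)} .
\]
In view of Lemma \ref{focus}, the parameters are defocussing for small $\beta_1$ if $\rho>(21-8\sqrt5)/11\approx0.283$. They are focussing for small $\beta_1$ if $\rho$ is below this value. This is the critical density ratio known for two infinitely deep fluids (Dias \& Iooss \cite{DI}).
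\end{remark}

\section{Test function}\label{test}

\begin{lemma}
The inequalities \eqref{upper} hold for all small $\mu$.
\end{lemma}

\begin{proof}
Fix a non-zero function $A_0\ge0$ with $\hat A_0\in C_c^\infty(-1,1)$. For $0<\kappa\le d_0$ and small $t>0$, put $A^\kappa=t\kappa^{1/2}A_0(\kappa x)$. In cases (I)--(III), choose $k\in Z$ minimising $\gamma$, and take $A_k=A^\kappa$ as the only non-zero component of $A$. In case (IV), take $A_{k_1}=A^\kappa$ and $A_{2k_1}=-(\operatorname{sgn}\Lambda)A^\kappa$. Let $\eta=u+w$, so that $r=0$.

Uniformly in $\kappa$, we have $\LL(\eta)=\LL_2(u)+O(t^3)\asymp t^2$. We can therefore choose $t\asymp\mu^{1/2}$ with $\nu_0\LL(\eta)=\mu$. By \eqref{JM}, $I_\mu\le2\nu_0\mu+\MM(\eta)$. Moreover,
\[
\|A\|_n^n\asymp\mu^{n/2}\kappa^{n/2-1},\qquad\|A'\|_2^2\asymp\mu\kappa^2,\qquad\|A''\|_2^2\asymp\mu\kappa^4 .
\]
By Lemma \ref{expansion}, $\MM(\eta)\to0$ as $\kappa\to0$. This proves the first inequality.

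For focussing parameters, Proposition \ref{cases} and Lemmas \ref{expansion} and \ref{modulation} give
\[
\MM(\eta)\le
\begin{cases}
C\mu\kappa^2-c\mu^2\kappa+C\mu^2\kappa^{3/2}&\text{in cases (I) and (III)},\\
C\mu\kappa^4-c\mu^2\kappa+C\mu^2\kappa^{3/2}&\text{in case (II)},\\
C\mu\kappa^2-c\mu^{3/2}\kappa^{1/2}+C\mu^{3/2}\kappa&\text{in case (IV)}.
\end{cases}
\]
Take $\kappa=\kappa_0\mu$ in the first line and $\kappa=\kappa_0\mu^{1/3}$ in the other two, with a small constant $\kappa_0$. Then $\MM(\eta)\le-c\mu^{p_*}$.
\end{proof}

\end{document}
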